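\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,url}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newcommand{\lest}{\le_{\mathrm{st}}}
\newcommand{\gest}{\ge_{\mathrm{st}}}
\newcommand{\sm}{\setminus}

\begin{document}
\title{A monotonic lift of the diluted-random-cluster measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The diluted-random-cluster measure of Graham and Grimmett, which represents
the Blume--Capel model when $q=2$, fails the FKG lattice condition. We show
that it is the image, under an increasing map, of a measure that satisfies
this condition by inspection. This gives short proofs of their theorems of
positive association and stochastic comparison, with the FKG inequality as
the only external input. The results for the vertex marginal are obtained
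for $1\le q\le 1+(1-p)^{-1/2}$, which contains the original range
$1\le q\le 2$. The new upper limit is sharp for positive association.

\medskip\noindent
{\bf Keywords} Blume--Capel model, random-cluster model, FKG inequality,
stochastic ordering.

\medskip\noindent
{\bf Mathematics Subject Classification} 82B20, 60K35.
\end{abstract}

\section{Introduction}
The model of Blume \cite{Blume} and Capel \cite{Capel} is an Ising
ferromagnet in which a vertex may be vacant. On a finite graph $(V,E)$, and
in zero field, it gives to $\sigma\in\{-1,0,+1\}^V$ a probability
proportional to
\[
\exp\Bigl(K\sum_{\langle x,y\rangle\in E}\sigma_x\sigma_y
-\Delta\sum_{x\in V}\sigma_x^2\Bigr),
\qquad K\ge0,\ \Delta\in\mathbb R.
\]
Graham and Grimmett \cite{GG} represented it by a measure $\phi$ on pairs
$(\psi,\omega)$, where $\psi$ is a set of open vertices and $\omega$ is a
set of open edges between them. This diluted-random-cluster (DRC) measure
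has parameters $a$, $p$, $q$. The Blume--Capel model corresponds to $q=2$,
$p=1-e^{-2K}$, $a/(1-a)=e^{-\Delta}$.

The main result of \cite{GG} is that, for $q\in[1,2]$, the law of $\psi$ is
strongly positively associated, increases with the boundary condition, and
satisfies four comparison inequalities in $(a,p,q)$. These are Theorems
5.3, 5.4 and 5.9 of that paper, on which its infinite-volume theory rests.
The obstacle is that $\phi$ itself is not monotonic. The proof in \cite{GG}
therefore sums over $\omega$, and estimates the resulting ratios of
partition functions through the probability that a vertex is isolated. It
uses a vertex-removal lemma, the correlation and comparison inequalities of
the random-cluster model, a differential inequality, and a local form of
Holley's criterion (on which see \cite{GGrem}).

Our purpose is to remove the obstacle by adding variables instead of summing
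over them. Let $r=\sqrt{1-p}$. Mark every open edge, and mark each edge
having a closed endvertex independently with probability $1-r$. If $\xi$ is
the set of marked edges, then $(\psi,\xi)$ has as law a product measure
tilted by
\[
\Bigl(\frac{1+1/r}{q}\Bigr)^{|\omega|}q^{c(\omega)},
\]
where $c(\omega)$ is the number of independent cycles of $\omega$. When
$q\in[1,2]$ both bases are at least $1$, and the FKG lattice condition is
immediate. Each comparison is then read off from a ratio of two weights. No
result of \cite{GG}, and no property of random-cluster measures, is assumed.

Later work has dealt with the obstacle in other ways. When $q=2$, the
positive association of $\psi$ is a case of the absolute-value FKG
inequality, see Lammers and Ott \cite{LO} and \cite[Section 2.3]{PV}. That
approach rests on the Ising model formed by the signs of the spins, and it
does not cover other real $q$. The pair $(\psi,\omega)$ is then handled by
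conditioning on $\psi$, as in \cite{GKPPS}. Gunaratnam, Krachun, and
Panagiotis \cite{GKP} introduced `weak monotonicity' as a substitute for the
monotonicity that $\phi$ lacks, and this was developed further in \cite{PV}.
We know of no earlier use of the above marking for this model, although its
ingredients are classical. Edges at closed vertices carry variables in
ordinary site--bond percolation, and auxiliary variables are the basis of
the Edwards--Sokal coupling \cite{ES}. The use of supermodularity and of
monotone densities comes from the random-cluster model, see \cite{FKG} and
\cite[Chapter 3]{G}.

Sections \ref{sec:not} and \ref{sec:drc} contain notation and the definition
of $\phi$. The main theorems are stated and proved in Section
\ref{sec:vertex}, together with the other results of \cite[Section 5]{GG}.
The comparisons of \cite[Section 6]{GG} for the law of $\omega$ are proved
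in Section \ref{sec:edge}.

\section{Notation}\label{sec:not}
Let $G=(V^+,E^+)$ be a finite simple graph. Configurations are identified
with their sets of open elements, and are ordered by inclusion. For
$\psi\subseteq V^+$, let $E_\psi$ be the set of edges of $G$ with both
endvertices in $\psi$. For $\omega\subseteq E_\psi$, let $k(\psi,\omega)$ be
the number of components of the graph $(\psi,\omega)$.

For $\omega\subseteq E^+$, the subsets of $\omega$ in which every vertex has
even degree form a vector space $C(\omega)$ over $\mathbb Z/2\mathbb Z$. Its
dimension $c(\omega)$ is given by Euler's formula,
\begin{equation}\label{euler}
k(\psi,\omega)=|\psi|-|\omega|+c(\omega),\qquad \omega\subseteq E_\psi.
\end{equation}
Adding an edge raises $c$ by $0$ or $1$, so both $c(\omega)$ and
$|\omega|-c(\omega)$ are increasing. Since
$C(\omega\cap\omega')=C(\omega)\cap C(\omega')$ and
$C(\omega\cup\omega')\supseteq C(\omega)+C(\omega')$,
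\begin{equation}\label{super}
c(\omega\cup\omega')+c(\omega\cap\omega')\ge c(\omega)+c(\omega').
\end{equation}

Consider probability measures on a finite partially ordered set. We write
$\mu'\lest\mu$ if $\mu'(f)\le\mu(f)$ for every increasing $f$, and we call
$\mu$ \emph{positively associated} if $\mu(ff')\ge\mu(f)\mu(f')$ for all
increasing $f$, $f'$. Both properties pass to images under an increasing
map. A measure on $\{0,1\}^I$ is \emph{strongly positively associated} if it
is positively associated given the states of any set of coordinates. It is
\emph{monotonic} if the probability that a coordinate is open, given the
others, is an increasing function of them.

The FKG inequality (\cite{FKG}, \cite[Chapter 6]{AS}) states that a
probability measure $\mu$ on $\{0,1\}^I$, with $I$ finite, is positively
associated if it satisfies the \emph{lattice condition}
\begin{equation}\label{lattice}
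\mu(\zeta\vee\zeta')\,\mu(\zeta\wedge\zeta')\ge\mu(\zeta)\,\mu(\zeta'),
\qquad \zeta,\zeta'\in\{0,1\}^I.
\end{equation}
All our comparisons use the following standard fact.

\begin{lem}\label{tilt}
Let $\mu$ be positively associated, and let $\mu'\propto h\mu$ with
$h\ge0$. If $h$ is decreasing then $\mu'\lest\mu$, and if $h$ is increasing
then $\mu'\gest\mu$.
\end{lem}

\begin{proof}
We have $\mu'(f)-\mu(f)=[\mu(fh)-\mu(f)\mu(h)]/\mu(h)$.
\end{proof}

The conventions $0^0=1$ and $0/0=1$ are used to cover the case $p=0$.

\section{The DRC measure}\label{sec:drc}
A \emph{region} is a pair $\Lambda=(V,E)$ with $V\subseteq V^+$ and
$E\subseteq E^+$, such that every edge with an endvertex in $V$ belongs to
$E$. Let $\delta$ be an upper bound for the degrees of the vertices in $V$.
Let $\Theta=\{(\psi,\omega):\omega\subseteq E_\psi\}$. For a \emph{boundary
condition} $\lambda\in\Theta$, let $\Theta^\lambda$ be the set of pairs in
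$\Theta$ that agree with $\lambda$ off $\Lambda$. The sets $\psi\sm V$,
$\omega\sm E$ and $E_\psi\sm E$ are constant on $\Theta^\lambda$.

Let $a\in(0,1)$, $p\in[0,1)$, $q>0$, and $r=\sqrt{1-p}$. The DRC measure
$\phi^\lambda=\phi^\lambda_{\Lambda,a,p,q}$ is the probability measure on
$\Theta^\lambda$ given by
\[
\phi^\lambda(\psi,\omega)\propto r^{|E_\psi|}q^{k(\psi,\omega)}
\Bigl(\frac a{1-a}\Bigr)^{|\psi|}\Bigl(\frac p{1-p}\Bigr)^{|\omega\cap E|}.
\]
The law of $\psi\cap V$ is the \emph{vertex-measure} $\Phi^\lambda$. By
\eqref{euler},
\begin{equation}\label{drc}
\phi^\lambda(\psi,\omega)\propto
\alpha^{|\psi|}\,r^{|E_\psi|}\,u^{|\omega\cap E|}\,q^{c(\omega)},
\qquad \alpha=\frac{qa}{1-a},\quad u=\frac p{q(1-p)}.
\end{equation}

This covers both settings of \cite{GG}. For the measure on a finite graph,
take $\Lambda=G$. For the measure on a finite set $V\subset\mathbb Z^d$, let
$E$ be the set of lattice edges meeting $V$, let $V^+$ be the set of their
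endvertices, and take $\delta=2d$. Form $E^+$ by adding to $E$ one new edge
for each pair of vertices in $V^+\sm V$. Given a boundary condition on the
lattice, declare a new edge open if its endvertices are joined by an open
lattice path avoiding $E$. This rule preserves the order of boundary
conditions, and $k(\psi,\omega)$ becomes the number of open lattice clusters
meeting $V^+$, as required in \cite[Section 4]{GG}.

\section{Stochastic orderings of vertex-measures}\label{sec:vertex}
We assume throughout this section that every triple $(a,p,q)$ satisfies
\begin{equation}\label{range}
1\le q\le 1+\frac1r.
\end{equation}
This holds for all $p$ when $q\in[1,2]$. The first three theorems contain
Theorems 5.3, 5.4, 5.9 and 5.12 of \cite{GG}.

\begin{thm}\label{thm:pa}
The measure $\phi^\lambda$ is positively associated, and it remains so given
the states of any set of vertices. In particular, $\Phi^\lambda$ is strongly
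positively associated.
\end{thm}

\begin{thm}\label{thm:bc}
If $\lambda_1\le\lambda_2$, then $\phi^{\lambda_1}\lest\phi^{\lambda_2}$,
and hence $\Phi^{\lambda_1}\lest\Phi^{\lambda_2}$. Each $\Phi^\lambda$ is
monotonic.
\end{thm}

\begin{thm}\label{thm:comp}
Fix $\Lambda$ and $\lambda$, and let a subscript $i=1,2$ refer to the
parameters $(a_i,p_i,q_i)$. Then $\Phi_1\lest\Phi_2$ in each of the
following cases:
\begin{itemize}
\item[\rm(i)] $a_1\le a_2$, $p_1\le p_2$, and $q_1=q_2$;
\item[\rm(ii)] $\alpha_1r_1^{-\delta}\le\alpha_2$;
\item[\rm(iii)] $p_1\le p_2$, $q_1\ge q_2$, and
$\alpha_1r_1^\delta\le\alpha_2r_2^\delta$;
\item[\rm(iv)] $u_1\le u_2$, $q_1\le q_2$, and
$\alpha_1r_1^\delta\le\alpha_2r_2^\delta$.
\end{itemize}
In cases {\rm(i)}, {\rm(iii)} and {\rm(iv)}, also $\phi_1\lest\phi_2$.
\end{thm}

The upper limit in \eqref{range} is sharp. If $\Lambda=G$ is a single edge
$\langle x,y\rangle$, then
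\[
\frac{\Phi(\{x,y\})\,\Phi(\varnothing)}{\Phi(\{x\})\,\Phi(\{y\})}=r(1+u).
\]
For $p>0$ and $q>1+1/r$ this is less than $1$, so the states of $x$ and $y$
are negatively correlated.

The next two theorems contain Theorems 5.13 and 5.11 of \cite{GG},
respectively.

\begin{thm}\label{thm:fe}
For $\psi\subseteq V$ and $x\in V\sm\psi$,
\[
\alpha\le\frac{\Phi^\lambda(\psi\cup\{x\})}{\Phi^\lambda(\psi)}
\le\alpha r^{-\delta}.
\]
\end{thm}

\begin{thm}\label{thm:vol}
Let $\Lambda_1\subseteq\Lambda_2$ be regions of $\mathbb Z^d$, and let
$\mathbf0$ and $\mathbf1$ be the all-closed and all-open boundary
conditions. Then $\phi^{\mathbf0}_{\Lambda_1}\lest\phi^{\mathbf0}_{\Lambda_2}$
and $\phi^{\mathbf1}_{\Lambda_1}\gest\phi^{\mathbf1}_{\Lambda_2}$, and
likewise for the vertex-measures.
\end{thm}

The proofs rest on one proposition. Let $X$ be the set of \emph{all} pairs
$(\psi,\xi)$ with $\psi\subseteq V^+$ and $\xi\subseteq E^+$. The pairs that
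agree with $\lambda$ off $\Lambda$ form a copy $X^\lambda$ of the cube
$\{0,1\}^{V\cup E}$. Define the increasing map $\pi:X\to\Theta$ by
\[
\pi(\psi,\xi)=(\psi,\omega),\qquad \omega=\xi\cap E_\psi,
\]
and set
\[
\beta=\frac1r-1,\qquad \gamma=\frac{1+1/r}q.
\]
Then $\beta\gamma=u$, and \eqref{range} says that $q\ge1$ and $\gamma\ge1$.
The \emph{lift} of $\phi^\lambda$ is the probability measure on $X^\lambda$
given by
\begin{equation}\label{lift}
\nu^\lambda(\psi,\xi)\propto\alpha^{|\psi|}\beta^{|\xi\cap E|}g(\psi,\xi),
\qquad g(\psi,\xi)=\gamma^{|\omega|}q^{c(\omega)}.
\end{equation}

\begin{prop}\label{prop:lift}
{\rm(a)} The image of $\nu^\lambda$ under $\pi$ is $\phi^\lambda$.

\noindent{\rm(b)} The function $g$ satisfies the lattice condition on $X$,
and $\nu^\lambda$ satisfies it on $X^\lambda$.
\end{prop}

\begin{proof}
(a) The preimages in $X^\lambda$ of $(\psi,\omega)\in\Theta^\lambda$ are
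obtained by adding to $\omega$ an arbitrary subset of $E\sm E_\psi$. Their
total weight is
\[
\alpha^{|\psi|}\beta^{|\omega\cap E|}(1+\beta)^{|E\sm E_\psi|}
\gamma^{|\omega|}q^{c(\omega)}.
\]
Since $1+\beta=1/r$ and $\beta\gamma=u$, this is a constant multiple of
\eqref{drc}.

(b) Let $\zeta,\zeta'\in X$ have open edge-sets $\omega,\omega'$ under
$\pi$. The open edge-set of $\zeta\wedge\zeta'$ equals $\omega\cap\omega'$,
and that of $\zeta\vee\zeta'$ contains $\omega\cup\omega'$. As
$\gamma,q\ge1$, the function $|\omega|\log\gamma+c(\omega)\log q$ is
increasing, and it is supermodular by \eqref{super}. Hence $g$ satisfies
\eqref{lattice}. The other factors in \eqref{lift} satisfy \eqref{lattice}
with equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pa}]
By the proposition and the FKG inequality, $\nu^\lambda$ is positively
associated, and therefore so is its image $\phi^\lambda$. Conditioning on
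the states of the vertices in $V\sm J$ gives a DRC measure on the region
$(J,E)$, to which the same conclusion applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bc}]
Write $(\tau,\lambda)$ for the element of $X^\lambda$ that equals $\tau$ on
$\Lambda$. As measures on the cube of all $\tau$, the lifts satisfy
$\nu^{\lambda_1}\propto h\nu^{\lambda_2}$ with
$h(\tau)=g(\tau,\lambda_1)/g(\tau,\lambda_2)$. For $\tau\le\tau'$, the
lattice condition for $g$ at the pair $(\tau',\lambda_1)$,
$(\tau,\lambda_2)$ reads $h(\tau')\le h(\tau)$. Thus
$\nu^{\lambda_1}\lest\nu^{\lambda_2}$ by Lemma \ref{tilt}. Since
$\pi(\tau,\lambda)$ increases in both arguments,
$\phi^{\lambda_1}\lest\phi^{\lambda_2}$. Applied to the regions $(\{x\},E)$,
$x\in V$, this inequality says that $\Phi^\lambda$ is monotonic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fe}]
Let $\rho$ be the set of $\lambda$-open edges outside $E$. Summing
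\eqref{drc} over $\omega$ gives the weight $\alpha^{|\psi|}Y(E_\psi\cap E)$,
up to a constant, where
\[
Y(F)=r^{|F|}\sum_{\eta\subseteq F}u^{|\eta|}q^{c(\eta\cup\rho)}.
\]
Adding an edge raises $c$ by $0$ or $1$. So adding an edge to $F$ multiplies
$Y(F)$ by a factor between $r(1+u)\ge r(1+\beta)=1$ and $r(1+qu)=1/r$.
Opening $x$ adds at most $\delta$ edges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
In each case we exhibit a decreasing density and apply Lemma \ref{tilt}. The
measures $\nu_2$, $\phi_2$, $\Phi_2$ are all positively associated.

(i), (iii). Either hypothesis implies that
\begin{equation}\label{weaker}
\alpha_1\le\alpha_2,\qquad p_1\le p_2,\qquad q_1\ge q_2,
\end{equation}
and this is all we need. By \eqref{lift}, $\nu_1\propto h\nu_2$ with
\[
h=\Bigl(\frac{\alpha_1}{\alpha_2}\Bigr)^{|\psi|}
\Bigl(\frac{\beta_1}{\beta_2}\Bigr)^{|\xi\cap E|}
\Bigl(\frac{\gamma_1}{\gamma_2}\Bigr)^{|\omega|-c(\omega)}
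\Bigl(\frac{1+1/r_1}{1+1/r_2}\Bigr)^{c(\omega)}.
\]
Every base is at most $1$ by \eqref{weaker}, and every exponent is
increasing in $(\psi,\xi)$. Hence $\nu_1\lest\nu_2$, and so
$\phi_1\lest\phi_2$.

(ii). By Theorem \ref{thm:fe}, opening a vertex multiplies $\Phi_1/\Phi_2$
by at most $\alpha_1r_1^{-\delta}/\alpha_2\le1$.

(iv). Here $r_2\le r_1$, because $r^{-2}=1+qu$. By \eqref{drc},
$\phi_1\propto h\phi_2$ with
\[
h=\Bigl(\frac{\alpha_1r_1^\delta}{\alpha_2r_2^\delta}\Bigr)^{|\psi|}
\Bigl(\frac{r_2}{r_1}\Bigr)^{\delta|\psi|-|E_\psi|}
\Bigl(\frac{u_1}{u_2}\Bigr)^{|\omega\cap E|}
\Bigl(\frac{q_1}{q_2}\Bigr)^{c(\omega)}.
\]
Again every base is at most $1$, and every exponent is increasing on
$\Theta^\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vol}]
Let $b\in\{\mathbf0,\mathbf1\}$. Given the configuration $\lambda$ off
$\Lambda_1$, the measure $\phi^b_{\Lambda_2}$ becomes
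$\phi^\lambda_{\Lambda_1}$. By Theorem \ref{thm:bc}, this lies between
$\phi^{\mathbf0}_{\Lambda_1}$ and $\phi^{\mathbf1}_{\Lambda_1}$. Now average
over $\lambda$.
\end{proof}

\section{Stochastic orderings of edge-measures}\label{sec:edge}
Take $\Lambda=G$, with maximum degree $\delta$, and let $\Upsilon_i$ be the
law of $\omega$ under the parameters $(a_i,p_i,q_i)$. Theorem
\ref{thm:comp}(i) gives $\Upsilon_1\lest\Upsilon_2$ when $a_1\le a_2<1$,
$p_1\le p_2$ and $q_1=q_2\in[1,2]$. This is Theorem 6.3 of \cite{GG}.

It remains to prove their Theorem 6.1, in which \eqref{range} is not
assumed. The value $a=1$ means that all vertices are open, and we write
$v_i=p_i/(1-p_i)$.

\begin{thm}\label{thm:edge}
Let $0<a_2\le a_1=1$, $p_1,p_2\in(0,1)$, and $q_1,q_2\ge1$. Set
\[
w_j=\frac{1-a_2}{q_2a_2r_2^j},\qquad W=1+2w_\delta+w_\delta w_{\delta-1}.
\]
{\rm(a)} If $q_2\le q_1$ and $v_2\ge Wv_1$, then
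$\Upsilon_1\lest\Upsilon_2$.

\noindent{\rm(b)} If $q_2\ge q_1$ and $p_2\le p_1$, then
$\Upsilon_1\gest\Upsilon_2$.
\end{thm}

\begin{proof}
The measure $\Upsilon_1(\omega)\propto u_1^{|\omega|}q_1^{c(\omega)}$ is
positively associated, by \eqref{super} and the FKG inequality. By
\eqref{drc}, $\Upsilon_2\propto h\Upsilon_1$ with
\[
h(\omega)=\Bigl(\frac{v_2}{v_1}\Bigr)^{|\omega|}
\Bigl(\frac{q_1}{q_2}\Bigr)^{|\omega|-c(\omega)}H(\omega),
\qquad
H(\omega)=\sum_{\psi:\,\omega\subseteq E_\psi}\alpha_2^{|\psi|}r_2^{|E_\psi|}.
\]
(When $a_2=1$, take $H=1$.) As $H$ is decreasing, (b) follows from Lemma
\ref{tilt}.

For (a), it suffices by the same lemma to show that
$H(\omega)\le WH(\omega\cup\{e\})$ for each edge $e=\langle x,y\rangle$. We
may assume $a_2<1$, and we use the count of \cite{GG}. Every $\psi$
occurring in $H(\omega)$ arises from the set $\psi\cup\{x,y\}$, which occurs
in $H(\omega\cup\{e\})$, by closing neither, one, or both of $x$ and $y$.
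Closing a vertex with $j$ open neighbours multiplies the summand by $w_j$,
which increases with $j$. The four possibilities thus contribute factors at
most $1$, $w_\delta$, $w_\delta$ and $w_\delta w_{\delta-1}$, whose sum is
$W$.
\end{proof}

\end{document}
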